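\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[lmargin=1.25in, rmargin=1.25in, tmargin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\RMod}{\mathrm{RMod}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\PrL}{\mathrm{Pr}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\CatDef}{\mathrm{CatDef}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
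\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\HC}{\mathbf{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cen}{\mathfrak{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ke}{k[\varepsilon]}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\title[Deformations along arbitrary thickenings]{Hochschild cohomology and deformations of triangulated categories along arbitrary thickenings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

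\begin{abstract}
Lehmann and Lowen proved that the first order categorical deformations of a triangulated category $\T$ over a field are in bijection with $\HH^2(\T)$. We determine the whole space of categorical deformations of a $k$-linear category along any filtered $E_2$-ring $R$ with $\gr^0R=k$. We need no ground field, no section of $R\to k$ and no finiteness condition. When $R$ is a noetherian local ring, possibly of mixed characteristic, the answer is the space of maps of $E_2$-rings under $k$ from the Hochschild cochains of $k$ over $R$ to the topological Hochschild cochains of $\T$. We also give an obstruction theory for every $R$. As an application, for a perfect field $k$ of positive characteristic, the deformations over $W_2(k)$ are the solutions $\beta\in\THH^2(\T)$ of $\sigma\beta\simeq1$, where $\sigma$ is the B\"okstedt class.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
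\begingroup\small\tableofcontents\endgroup

\section{Introduction}

The deformations of an enhanced triangulated category ought to be controlled by its Hochschild cochains. For the obvious notion of deformation this is false, because a Hochschild cocycle may produce curvature \cite{KL}. Lurie showed that, over a field $k$, the $E_2$-algebra of Hochschild cochains controls the universal approximation of the obvious deformation functor by a formal moduli problem \cite[\S5.3]{DAGX}. Deformations over $k[[t]]$ were then studied under boundedness hypotheses in \cite{BKP}. Iwanari obtained an exact classification for categories with a complete $t$-structure, which is deformed together with the category \cite{Iw1}; see \cite{Iw2,Iw3} for variants and for higher categories. In these classifications the base is an augmented $k$-algebra. Moore \cite{Moore} has extended Lurie's functor to Artinian bases of mixed characteristic, where it again has to be replaced by an approximation.

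For a category with no additional structure, Lehmann and Lowen \cite{LL} proposed a different notion, building on \cite{Nder,Leh}. Their categorical deformation of $\T$ over $\ke$ is a category glued from two copies of $\T$, equipped with a Yoneda extension of functors. Their main theorem is a bijection
\begin{equation}\label{LLbij}
\{\text{categorical deformations of $\T$ over $\ke$}\}/{\simeq}\ \cong\ \HH^2(\T).
\end{equation}
They ask for a theory that also accounts for automorphisms, for more general bases, and for non-linear deformations.

The purpose of this paper is to give such a theory with no restriction on the base. Let $k$ be any $E_2$-ring and let $\T$ be any presentable $k$-linear category. A \emph{thickening} of $k$ is a filtered $E_2$-ring $R$ with $\gr^0R=k$. Examples are $\ke$, the ring $\ZZ/p^2$, any commutative ring with an adic filtration, and the sphere spectrum with its Whitehead filtration. A categorical deformation of order $n$ is a lift of the category of $(n+1)$-step filtered objects of $\T$ to $R$. It has a semiorthogonal decomposition into $n+1$ copies of $\T$. These deformations form a space $\CatDef^n_\T(R)$, and $\CatDef_\T(R)$ denotes the limit over $n$.

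Our main result (Theorem \ref{main}) identifies $\CatDef_\T(R)$ with the space of ways to extend the action of $k$-modules on $\T$ to an action of an explicit monoidal category $\Nil(R)$ of nilpotent $k$-bimodules. When every $\gr^aR$ is a perfect $k$-module, such an action amounts to a map of $E_2$-rings. For instance, if $R$ is any noetherian local ring with residue field $k$, then
\begin{equation}\label{introformula}
\CatDef_\T(R)\ \simeq\ \Map^{E_2}_{k/}\bigl(\HC(k/R),\,\HC(\T/\Sph)\bigr).
\end{equation}
Here $\HC(k/R)$ denotes the Hochschild cochains of $k$ over $R$, and $\HC(\T/\Sph)$ the topological Hochschild cochains of $\T$. In general neither is an $E_2$-algebra over $k$. They are only $E_2$-rings \emph{under} $k$, and the failure of $k$ to be central is what allows \eqref{introformula} to see that $R\to k$ has no section. The sphere can be replaced by any $E_\infty$-ring over which $R$ is an algebra. Without perfectness, the $E_2$-algebra of Hochschild cochains does not determine the deformations (Example \ref{nonperfect}).

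In the second part of the paper we pass from one order to the next. For every $R$ and $\T$ there is a fibre sequence (Theorem \ref{tower})
\[
\CatDef^n_\T(R)\to\CatDef^{n-1}_\T(R)\to\Omega^\infty\bigl(\HC(\T/k,\gr^nR)[3]\bigr).
\]
In particular, the limit over $n$ stabilizes when the filtration is finite. Over $\ke$ we recover \eqref{LLbij} on $\pi_0$, with the same glued categories, and find $\HH^1(\T)$ on $\pi_1$ (Corollary \ref{dualnumbers}). On Artinian $E_2$-rings of any characteristic we obtain a formal moduli problem (Corollary \ref{fmp}).

We then work out the first case with no section. For a perfect field $k$ of characteristic $p$, the B\"okstedt class $\sigma\in\THH_2(k)$ acts on $\HC(\T/\Sph)$, and the counterpart of \eqref{LLbij} reads (Theorem \ref{witt})
\[
\CatDef_\T(W_2(k))\ \simeq\ \bigl\{\beta\in\Omega^\infty(\HC(\T/\Sph)[2])\text{ with a path }\sigma\beta\simeq1\bigr\}.
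\]
The appendix identifies the ordinary deformations over a discrete valuation ring with those categorical deformations for which a certain class of degree $2$ is locally nilpotent.

Several of our tools come from elsewhere. Modules with a finite filtration are those of the Auslander resolutions of \cite{KuL} and of the filtered derived categories of \cite{Nder}. The action of bimodules on the special fibre of a deformation underlies \cite[\S5.3]{DAGX}, and appears in mixed characteristic in \cite{TV}. Proposition \ref{morita} is a Morita equivalence of the kind proved in \cite{BFN}, obtained here by a nilpotence argument as in \cite{MatGal}. The $t$-structures of \cite{Iw1} play a role similar to that of our filtrations. Unlike \cite{LL}, we use $\infty$-categories throughout. We do not compare our deformations with curved deformations of dg algebras beyond the first order.

\section{Preliminaries}

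\subsection{Conventions}
Category means $\infty$-category, and all tensor products are derived. We write $\Hom$ for mapping spectra and $\Map$ for mapping spaces. We fix a ground $E_\infty$-ring $\Lambda$, for instance $\Sph$, and an $E_2$-algebra $k$ over $\Lambda$. The symbol $\Mod$ refers to right modules, and $\K=\Mod_k$. For a presentably symmetric monoidal category $\X$, we write $\PrL_\X$ for the presentable $\X$-module categories and cocontinuous linear functors; we abbreviate $\PrL_{\Mod_\Lambda}$ to $\PrL_\Lambda$. We use the following facts from \cite[\S\S4.7.1, 4.8.4, 4.8.5]{HA}.

\begin{enumerate}
\item[(M1)] For an $E_2$-algebra $B$ in $\X$, the category $\Mod_B(\X)$ is an algebra in $\PrL_\X$. The functor $B\mapsto\Mod_B(\X)$ is fully faithful, and its right adjoint takes the endomorphisms of the unit.
\item[(M2)] Let $\A$ be an algebra in $\PrL_\X$, and let $\A\to\M$ be a map of right $\A$-modules whose right adjoint is conservative, cocontinuous and $\A$-linear. Then $\M\simeq\LMod_A(\A)$ for an algebra $A$ in $\A$. This module is dualizable with dual $\RMod_A(\A)$, and $\M\otimes_\A\C\simeq\LMod_A(\C)$ for every left $\A$-module $\C$.
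\item[(M3)] An action of $\A$ on an object of $\PrL_\X$ is the same as an algebra map from $\A$ to its category of cocontinuous linear endofunctors.
\end{enumerate}

A \emph{$k$-linear category} $\T$ is a left $\K$-module in $\PrL_\Lambda$. Small categories are treated through their Ind-completions. The Hochschild cochains $\HC(\T/k)$ are the endomorphisms of the identity in the category $\End_k(\T)$ of cocontinuous $k$-linear endofunctors. We put $\HH^i(\T/k)=\pi_{-i}\HC(\T/k)$ and $\THH^i(\T)=\pi_{-i}\HC(\T/\Sph)$. By (M1) and (M3), the $k$-linear structure of $\T$ is a map of $E_2$-algebras $k\to\HC(\T/\Lambda)$. For a map of $E_2$-algebras $B\to k$, we write $\HC(k/B)$ for the endomorphisms of the identity of the right $\Mod_B$-module $\K$. Left multiplication makes it an $E_2$-algebra under $k$. The symbol $\Map^{E_2}_{k/}$ denotes maps of $E_2$-algebras over $\Lambda$ under $k$.

\subsection{Filtered objects}
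Let $\V$ be the category of diagrams $X=(X^0\leftarrow X^1\leftarrow\cdots)$ of $\Lambda$-modules, with Day convolution. Put $\gr^aX=X^a/X^{a+1}$. For a module $M$, let $M(a)$ be the diagram which is constantly $M$ in positions $\le a$ and zero afterwards. We identify $M$ with $M(0)$ and put $X(a)=X\otimes\Lambda(a)$. There is a natural map $t\colon X\to X(1)$. The functor $u\colon X\mapsto X^0$ is symmetric monoidal. It is the smashing localization given by the idempotent algebra $\colim_a\Lambda(a)$.

Let $\V_n\subset\V$ consist of the objects with $X^a=0$ for $a>n$. An object is \emph{bounded} if it lies in some $\V_n$. The inclusion has a left adjoint $L_nX=(X^a/X^{n+1})_{a\le n}$. The kernel of $L_n$ is generated by the $\Lambda(a)$ with $a>n$, and so is a tensor ideal. Hence $\V_n$ has a symmetric monoidal structure for which $L_n$ is monoidal. On $\V_n$, the functor $\gr$ to graded modules truncated at $n$ is symmetric monoidal, cocontinuous and conservative.

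For $\X\in\PrL_\Lambda$ we write
\[
\F\X=\V\otimes\X=\Fun(\mathbb{N}^{\mathrm{op}},\X),\qquad \F_n\X=\V_n\otimes\X=\Fun([n]^{\mathrm{op}},\X).
\]
For any stable $\X$, we write $\F^b\X$ for the category of bounded filtered objects.

Call $X\in\V$ \emph{convergent} if all $X^a$ are connective and their connectivity tends to infinity with $a$.

\begin{Lem}\label{convergent}
\begin{enumerate}
\item If an algebra $H$ in $\V$ and $H$-modules $X,Y$ are convergent, then so is $X\otimes_HY$.
\item If $k$ is discrete and $W\in\F\K$ is convergent, then the natural map $\colim_a\Hom(W,k(a))\to\Hom_k(W^0,k)$ is an equivalence.
\end{enumerate}
\end{Lem}
\begin{proof}
The formula $(X\otimes_\Sph Y)^a=\colim_{i+j\ge a}X^i\otimes_\Sph Y^j$ shows that tensor products over $\Sph$ preserve convergence. So do geometric realizations, since only finitely many simplicial degrees contribute to a given homotopy group. The bar construction now gives (1). For (2), we have $\Hom(W,k(a))=\Hom_k(W^0/W^{a+1},k)$, and each homotopy group of $\Hom_k(W^{a+1},k)$ vanishes for large $a$.
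\end{proof}

\subsection{Weighted categories}
Let $\mathsf{St}$ be the symmetric monoidal category of idempotent complete stable categories and exact functors, in a universe large enough to contain the presentable ones.

\begin{Def}
A \emph{weighted category} is an object $\M$ of $\mathsf{St}$ with a thick subcategory of objects \emph{pure of weight $a$} for each $a\ge0$, subject to two conditions. First, $\Hom(X,Y)=0$ if $X$ and $Y$ are pure of weights $a>b$ respectively. Second, every object is a finite extension of pure objects. An exact functor is \emph{pure} if it preserves purity of each weight.
\end{Def}

In other words, $\M$ has a semiorthogonal decomposition indexed by $\mathbb{N}$. An object \emph{has weights $\ge a$} if it is a finite extension of pure objects of such weights. Every $X$ has a functorial finite filtration $w_{\ge a}X$, where $w_{\ge a}X$ has weights $\ge a$ and $X/w_{\ge a}X$ has weights $<a$. The category $\F^b\X$ is weighted, with pure objects $X(a)$. So is the category $\V^\omega=\F^b\Perf_\Lambda$ of compact objects of $\V$.

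\begin{Lem}\label{modules}
Let $H$ be an associative algebra in $\V$ with $\gr^0H=k$.
\begin{enumerate}
\item The bounded $H$-modules form a weighted category. The functor $M\mapsto M(a)$, with $H$ acting through $H\to L_0H=k$, identifies $\K$ with the pure objects of weight $a$.
\item If every $\gr^aH$ is perfect in $\K$, then an object of $\Mod_H(\V_n)$ is compact if and only if its graded pieces are perfect.
\end{enumerate}
\end{Lem}
\begin{proof}
The monoidal localizations $L_a$ act on $H$-modules. Call a module pure of weight $a$ if it is $L_a$-local and killed by $L_{a-1}$, where $L_{-1}=0$. Semiorthogonality is then clear, and the tower $L_aX$ exhibits a bounded module $X$ as an extension of pure ones. The functor $X\mapsto X(a)$ and its right adjoint $X\mapsto X^{a+\bullet}$ are computed on underlying objects. They therefore identify the pure modules of weight $a$ with those of weight $0$, which form $\Mod_{L_0H}(\V_0)=\K$.

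For (2), the compact generators $L_n(H(a))$ have perfect graded pieces, so all compact objects do. Conversely, the fibre of $L_n(H(a))\to k(a)$ has weights $>a$ and perfect graded pieces. So $k(a)$ is compact, by descending induction on $a$.
\end{proof}

The tensor product in $\mathsf{St}$ of two weighted categories is weighted. Its pure objects of weight $c$ form the thick subcategory generated by the $X\otimes Y$ with $X,Y$ pure of total weight $c$. Semiorthogonality follows from $\Hom(X\otimes Y,X'\otimes Y')=\Hom(X,X')\otimes\Hom(Y,Y')$. In this way, weighted categories and pure functors form a symmetric monoidal category $\mathsf{W}$, and the forgetful functor $\mathsf{W}\to\mathsf{St}$ is symmetric monoidal.

\begin{Lem}\label{cofree}
The functor $\F^b$ is right adjoint to $\mathsf{W}\to\mathsf{St}$, with counit $u$. Consequently, let $\M$ be a $\V^\omega$-algebra in $\mathsf{W}$ and let $\E$ be an algebra in $\PrL_\Lambda$, on which $\V^\omega$ acts through $u$. Then composition with $u$ identifies pure $\V^\omega$-algebra maps $\M\to\F^b\E$ with exact $\V^\omega$-algebra maps $\M\to\E$.
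\end{Lem}
\begin{proof}
To an exact functor $\phi\colon\M\to\X$ associate the pure functor $X\mapsto(\phi(w_{\ge a}X))_a$. Its composite with $u$ is $\phi$. Conversely, if $\Phi\colon\M\to\F^b\X$ is pure, then both maps in
\[
\Phi(X)^a\longleftarrow\Phi(w_{\ge a}X)^a\longrightarrow\Phi(w_{\ge a}X)^0
\]
are equivalences. They are natural in $a$, $X$ and $\Phi$, so the two constructions are inverse to each other.

As the left adjoint is symmetric monoidal, the adjunction passes to associative algebras, and then to $\V^\omega$-modules in associative algebras \cite[\S7.3.2]{HA}. Day convolution makes $\F^b\E$ a $\V^\omega$-algebra in $\mathsf{W}$, and $u\colon\F^b\E\to\E$ is a map of $\V^\omega$-algebras. The adjoint of this map is the identity on underlying categories. So Day convolution is the structure produced by the right adjoint.
\end{proof}

\section{Categorical deformations}

\subsection{Definition and examples}

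\begin{Def}
A \emph{thickening} of $k$ is an $E_2$-algebra $R$ in $\V$ with an equivalence $\gr^0R\simeq k$. It is \emph{perfect} if every $\gr^aR$ is perfect in $\K$.
\end{Def}

\begin{Ex}\label{thickenings}
A commutative ring $B$ with the powers of an ideal $I$ is a thickening of $B/I$. It is perfect if $B$ is noetherian and either $B/I$ is regular or $I$ is generated by a regular sequence. Local rings will carry the powers of their maximal ideal. For $\Lambda=\Sph$, a connective $E_2$-ring $B$ gives the convergent thickening $\tau_{\ge\bullet}B$ of $\pi_0B$. For $B=\Sph$, $MU$ or $ku$, this is a perfect thickening of $\ZZ$.
\end{Ex}

Fix a thickening $R$ and let $f\colon R\to L_0R=k$ be the canonical map. Put $\R=\Mod_R(\V)$ and $\R_n=\Mod_R(\V_n)$. Extension of scalars is a monoidal functor $f^*\colon\R\to\F\K$. Its right adjoint $f_*$ is conservative, cocontinuous and $\V$-linear. Since the image of $\V$ generates $\R$ under colimits, $f_*$ is also $\R$-linear on both sides. The same holds for any map of $E_2$-algebras in $\V$ or $\V_n$. By (M2), we have $\F\K=\LMod_A(\R)$ for the algebra $A=f_*k$.

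The \emph{reduction} of a left $\R_n$-module $\C$ is $\overline\C=\F_n\K\otimes_{\R_n}\C$. Tensoring the adjunction $f^*\dashv f_*$ with $\C$ gives an adjunction $f^*\colon\C\rightleftarrows\overline\C\colon f_*$, natural in $\C$, with
\begin{equation}\label{projection}
f_*M\otimes X\simeq f_*(M\otimes f^*X)\qquad(M\in\F_n\K,\ X\in\C).
\end{equation}

\begin{Def}
A \emph{categorical deformation of order $n$} of a $k$-linear category $\T$ over $R$ is a left $\R_n$-module $\C$ in $\PrL_{\V_n}$ with an $\F_n\K$-linear equivalence $\overline\C\simeq\F_n\T$. They form a space $\CatDef^n_\T(R)$. Base change along $\V_n\to\V_{n-1}$ makes these spaces into a tower, and we set $\CatDef_\T(R)=\lim_n\CatDef_\T^n(R)$.
\end{Def}

The space $\CatDef^n_\T(R)$ is functorial in $R$ by base change. It depends only on $L_nR$, and it is contractible for $R=k$. An ordinary deformation of $\T$, that is, an $R^0$-linear category $\C^0$ with $\K\otimes_{\Mod_{R^0}}\C^0\simeq\T$, gives the categorical deformations $\R_n\otimes_{\Mod_{R^0}}\C^0$.

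\subsection{Basic properties}
Let $\B$ be the algebra in $\PrL_\V$ of endofunctors of the right $\R$-module $\F\K$. Left multiplication gives an algebra map $\Delta\colon\F\K\to\B$. By dualizability, $\B_n=\V_n\otimes_\V\B$ is the algebra of endofunctors of the right $\R_n$-module $\F_n\K$. So $\B_n$ acts on every reduction $\overline\C$, extending the action of $\F_n\K$.

\begin{Lem}\label{bimodules}
\begin{enumerate}
\item As a $\V$-module, $\B\simeq\Mod_H(\V)$ for an algebra $H$ with underlying object $k\otimes_Rk$. The free module $H$ is the functor $f^*f_*$.
\item The bounded objects form a weighted monoidal category $\B^b$, whose pure objects of weight $a$ are the $\Delta(M(a))$ with $M\in\K$. The counit $H\to\one$ is an equivalence on $\gr^0$.
\item If $R$ is perfect, then every $\gr^aH$ is perfect in $\K$.
\end{enumerate}
\end{Lem}
\begin{proof}
By (M2), $\B$ is the category of $A$-bimodules in $\R$. The free bimodule $A\otimes A$ is the functor $f^*f_*$. The forgetful functor $\B\to\V$ is conservative, cocontinuous and $\V$-linear, so (M2) gives (1).

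This forgetful functor factors through the evaluation $\B\to\F\K$ at the unit, which is a retraction of $\Delta$. After base change to $\V_0$ the functor $f^*$ becomes an equivalence, and hence so do $\Delta$, the evaluation and the counit. Thus $\gr^0H=k$, and (2) follows from Lemma \ref{modules}(1) and the monoidality of $\Delta$. It also follows that the graded pieces of an object of $\B$ are those of its value at the unit.

If $R$ is perfect, then $A$ is compact in $\R_n$ by Lemma \ref{modules}(2). So $f^*A$, the value of $H$ at the unit, is compact in $\F_n\K$ for every $n$. This gives (3).
\end{proof}

\begin{Lem}\label{nilpotence}
Let $\C$ be a left $\R_n$-module and let $J=\fib(\one\to A)\in\R_n$.
\begin{enumerate}
\item Every $X\in\C$ is naturally a finite extension of the objects $f_*f^*(J^{\otimes b}\otimes X)$, $0\le b\le n$. In particular, $f^*$ is conservative.
\item Every object of $\overline\C$ is a finite extension of objects in the image of $f^*$.
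\item A map of $\R_n$-modules is an equivalence if its reduction is.
\end{enumerate}
\end{Lem}
\begin{proof}
Since $\gr^0J=0$, we have $J^{\otimes(n+1)}=0$ in $\R_n$. The tower $J^{\otimes b}\otimes X$ and \eqref{projection} give (1). Likewise $J'=\cofib(H\to\one)$ has weights $\ge1$, so $J'^{\otimes(n+1)}=0$ in $\B_n$. For $Z\in\overline\C$, the fibres of the maps $Z\to J'Z\to J'^2Z\to\cdots$ lie in the image of $f^*f_*$. This gives (2).

Let $G$ be a map whose reduction is an equivalence. It commutes with the adjunctions $f^*\dashv f_*$, so it induces an equivalence on every $\Hom(X,f_*Z)$. By (1) it is fully faithful. Its image contains the image of $f_*$, so by (1) it is essentially surjective.
\end{proof}

\begin{Prop}\label{sod}
Let $\C$ be a categorical deformation of $\T$ of order $n$. Define $i_a\colon\T\to\C$ by $i_aX=f_*(X(a))$, for $0\le a\le n$.
\begin{enumerate}
\item The cofibre of the counit $f^*i_aX\to X(a)$ has weights $>a$.
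\item The $i_a$ are fully faithful and give a semiorthogonal decomposition $\C=\langle i_0\T,\dots,i_n\T\rangle$. For the resulting weights, an object $X\in\C$ has weights $\ge a$ if and only if $f^*X$ does.
\item If $R$ is perfect, the $i_a$ preserve compact objects. If moreover $\T$ is compactly generated, then so is $\C$, and $\C^\omega=\langle i_0\T^\omega,\dots,i_n\T^\omega\rangle$.
\end{enumerate}
\end{Prop}
\begin{proof}
The counit is the action of $H\to\one$. The cofibre of this map is an extension of objects $\Delta(M(b))$ with $b\ge1$, and these send $X(a)$ to $(M\otimes X)(a+b)$. This proves (1).

For $a\ge b$, part (1) gives $\Hom(i_aX,i_bY)=\Hom(X(a),Y(b))$. This is $\Hom(X,Y)$ if $a=b$ and zero if $a>b$. The subcategories $i_a\T$ generate $\C$ by Lemma \ref{nilpotence}(1). By (1), the lowest nonzero components of $X$ and $f^*X$ agree. This proves (2).

If $R$ is perfect and $X$ is compact, then $f^*i_aX$ is a finite extension of the compact objects $(\gr^bH\otimes X)(a+b)$. Hence $\Hom(i_aX,f_*-)$ is cocontinuous. By Lemma \ref{nilpotence}(1), so is $\Hom(i_aX,-)$. The rest of (3) follows from (2).
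\end{proof}

\subsection{Nilpotent bimodules}
For a $\V^\omega$-module $\M$ in $\mathsf{St}$, write $\M[t^{-1}]=\M\otimes_{\V^\omega}\Perf_\Lambda$ for its base change along $u$. It is generated by the image of $\M$ as a thick subcategory. Passing to Ind-completions and using that $u$ is a smashing localization, we get
\[
\Hom_{\M[t^{-1}]}(X,Y)=\colim_a\Hom_\M(X,Y(a)).
\]
In particular $(\F^b\K)[t^{-1}]=\K$.

\begin{Def}
The monoidal category of \emph{nilpotent bimodules} is $\Nil(R)=\B^b[t^{-1}]$. The $E_2$-algebra of endomorphisms of its unit is
\[
\DD(R)=\colim_a\Hom_H(k,k(a)).
\]
\end{Def}

The functor $\Delta$ induces a monoidal functor $\K\to\Nil(R)$, whose image generates the target as a thick subcategory. It also induces a map $k\to\DD(R)$. Base change of $\B$ along $u$ gives a natural map $\DD(R)\to\HC(k/R^0)$ of $E_2$-algebras under $k$. We can now state the main result.

\begin{Thm}\label{main}
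Let $R$ be a thickening of $k$ and let $\T$ be a $k$-linear category.
\begin{enumerate}
\item There is an equivalence, natural in $R$,
\[
\CatDef_\T(R)\simeq\Map^{\otimes}_{\K/}\bigl(\Nil(R),\End_\Lambda(\T)\bigr)
\]
with the space of exact $\Lambda$-linear monoidal functors that extend the action of $\K$.
\item If $R$ is perfect, passing to endomorphisms of the unit gives an equivalence
\[
\CatDef_\T(R)\simeq\Map^{E_2}_{k/}\bigl(\DD(R),\HC(\T/\Lambda)\bigr).
\]
\item Suppose that $k$ is discrete and $R$ is convergent, or that $R$ is a commutative noetherian ring with an adic filtration. Then $\DD(R)\simeq\HC(k/R^0)$.
\end{enumerate}
\end{Thm}

When both (2) and (3) apply, the space of deformations thus depends only on the unfiltered map $R^0\to k$. Formula \eqref{introformula} is one such case. By Example \ref{thickenings}, another one is that the deformations of a $\ZZ$-linear category $\T$ over the sphere are the $E_2$-maps $\HC(\ZZ/\Sph)\to\HC(\T/\Sph)$ under $\ZZ$.

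\section{Proof of Theorem \ref{main}}

Throughout this section $\E=\End_\Lambda(\T)$.

\subsection{From deformations to actions}

\begin{Prop}\label{morita}
Reduction is an equivalence from left $\R_n$-modules to left $\B_n$-modules. Consequently, $\CatDef^n_\T(R)$ is the space of algebra maps $\B_n\to\F_n\E$ in $\PrL_{\V_n}$ under $\F_n\K$.
\end{Prop}
\begin{proof}
Consider $\C\mapsto\overline\C$ as a functor to $\PrL_{\V_n}$. It preserves colimits, and it is conservative by Lemma \ref{nilpotence}(3). By (M2) it has the left adjoint $\RMod_A(\R_n)\otimes_{\V_n}-$. So it is monadic. Its monad is the tensor product with $\F_n\K\otimes_{\R_n}\RMod_A(\R_n)$. The action of $\B_n$ on reductions gives a map from $\B_n$ to this category, which is an equivalence by duality. The first claim follows from the Barr--Beck theorem \cite[Corollary 4.7.3.16]{HA}.

A deformation is therefore an action of $\B_n$ on $\F_n\T$ that extends the action of $\F_n\K$. The $\V_n$-linear endofunctors of $\F_n\T=\V_n\otimes\T$ form the category $\Fun_\Lambda(\T,\F_n\T)=\F_n\E$. Now apply (M3).
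\end{proof}

This description is natural in $R$. Indeed, a map $R\to R'$ makes every $\R'$-linear endofunctor of $\F\K$ into an $\R$-linear one. This defines $\B'\to\B$ under $\F\K$, and the equivalence $\F_n\K\otimes_{\R'_n}\R'_n\otimes_{\R_n}\C\simeq\overline\C$ is $\B'_n$-linear. The steps below are functorial in $\B$.

\subsection{Removing the filtration}\label{removing}
Write $\Map^{\mathrm{ex}}$ for spaces of maps of $\V^\omega$-algebras in $\mathsf{St}$. We claim that there are equivalences
\begin{align*}
\CatDef_\T(R)&\overset{\text{(a)}}\simeq\lim_n\Map^{\mathrm{ex}}_{\F_n\K/}(\B_n,\F_n\E)
\overset{\text{(b)}}\simeq\Map^{\mathrm{ex}}_{\F^b\K/}(\B^b,\lim_n\F_n\E)\\
&\overset{\text{(c)}}\simeq\Map^{\mathrm{ex}}_{\F^b\K/}(\B^b,\F^b\E)
\overset{\text{(d)}}\simeq\Map^{\mathrm{ex}}_{\F^b\K/}(\B^b,\E)
\overset{\text{(e)}}\simeq\Map^\otimes_{\K/}(\Nil(R),\E).
\end{align*}

(a) Since $\V_n$ is a localization of $\V=\Ind(\V^\omega)$, an algebra map in $\PrL_{\V_n}$ is an exact $\V^\omega$-algebra map whose underlying functor is cocontinuous. By Lemma \ref{bimodules}(2), the identity of $\B_n$ is a finite extension of the functors $X\mapsto\Delta((\gr^aX)(a))$. Hence an exact functor $\Phi$ on $\B_n$ is cocontinuous as soon as $\Phi\Delta$ is. So (a) follows from Proposition \ref{morita}.

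(b) The functors $L_n\colon\B^b\to\B_n$ and $L_n\colon\F^b\K\to\F_n\K$ are monoidal and have fully faithful right adjoints. So algebra maps out of their targets are the algebra maps out of their sources that vanish on their kernels. The kernel of the first functor is generated by the $\Delta(M(a))$ with $a>n$. Any map $\B^b\to\F_n\E$ under $\F^b\K$ kills these objects. This gives (b) after taking the limit.

(c) The functor $\F^b\E\to\lim_n\F_n\E$ is fully faithful, because any two bounded objects are $L_n$-local for large $n$. A map under $\F^b\K$ sends the pure objects of $\B^b$ into its image. By exactness it sends all of $\B^b$ there.

(d) By Lemma \ref{bimodules}(2), $\Delta\colon\F^b\K\to\B^b$ is a map of $\V^\omega$-algebras in $\mathsf{W}$, and every map $\B^b\to\F^b\E$ under $\F^b\K$ is pure. Apply Lemma \ref{cofree} to both $\B^b$ and $\F^b\K$, and take fibres over the given action.

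(e) This is the universal property of base change along $\V^\omega\to\Perf_\Lambda$.

This proves Theorem \ref{main}(1).

\subsection{The perfect case}
Suppose that $R$ is perfect. Let $\B^p\subset\B^b$ consist of the objects with perfect graded pieces. It is a weighted $\V^\omega$-subalgebra, whose pure objects are the $\Delta(M(a))$ with $M\in\Perf_k$. By Lemmas \ref{bimodules}(3) and \ref{modules}(2), its image under $L_n$ is $\B_n^\omega$. Since $\B_n=\Ind(\B_n^\omega)$ and $\F_n\K=\Ind(\F_n\Perf_k)$, Proposition \ref{morita} gives
\[
\CatDef^n_\T(R)\simeq\Map^{\mathrm{ex}}_{\F_n\Perf_k/}(\B_n^\omega,\F_n\E).
\]
The arguments (b)--(e) apply word for word to $\Perf_k$, $\B^p$ and $\B_n^\omega$ in place of $\K$, $\B^b$ and $\B_n$. They show that restriction is an equivalence
\[
\CatDef_\T(R)\simeq\Map^\otimes_{\Perf_k/}(\B^p[t^{-1}],\E).
\]
In $\B^p[t^{-1}]$ all the objects $\Delta(k(a))$ are equivalent to the unit. So the unit generates this category as a thick subcategory, and its endomorphism algebra is $\DD(R)$. Hence the counit $\Mod_{\DD(R)}\to\Ind(\B^p[t^{-1}])$ of the adjunction (M1) is an equivalence. The same adjunction now gives Theorem \ref{main}(2).

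\subsection{Identifying the algebra}
Assume that $k$ is discrete and that $H$ is convergent. Then $W=k\otimes_Hk$ is convergent by Lemma \ref{convergent}(1), and Lemma \ref{convergent}(2) gives
\[
\DD(R)=\colim_a\Hom(W,k(a))\simeq\Hom_k(W^0,k)=\Hom_{H^0}(k,k)=\HC(k/R^0).
\]
It remains to see that $H=k\otimes_Rk$ is convergent. If $R$ is convergent, this is Lemma \ref{convergent}(1).

Let $R$ be noetherian with the $I$-adic filtration. Then $\bigoplus_jR(a)^j$ is finitely generated over the noetherian Rees ring $\bigoplus_{j\ge0}I^j$. So every submodule of a finite sum of modules $R(a)$ is a quotient of another such sum, and $k$ has a resolution by finite sums of modules $R(a)$. Therefore $H$ is represented by a connective complex whose terms are finite sums of objects $k(a)$. Any given finite set of terms vanishes in position $j$ for large $j$, so $H$ is convergent. This completes the proof of Theorem \ref{main}.\qed

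\section{Obstruction theory}

In this section thickenings are arbitrary. The associated graded $\gr R$ is a graded $E_2$-algebra under $k$. Extension followed by restriction of scalars along $k\to\gr R$ is a map of $\K$-bimodules. Tensoring its weight $a$ part with $\T$ gives a $k$-linear endofunctor of $\T$, which we denote by $\gr^aR\otimes_k-$. If $R$ is commutative, this is the usual action of a $k$-module. We set
\[
\HC(\T/k,\gr^aR)=\Hom_{\End_k(\T)}(\id,\gr^aR\otimes_k-).
\]
This is functorial in $R$ and takes pullbacks to pullbacks.

\subsection{Gluing deformations}
The analogue of the next statement for ordinary deformations is false, since there may be too few objects in a fibre product of categories. Here the weights allow us to construct objects in finitely many steps.

\begin{Prop}\label{gluing}
The functors $\CatDef^n_\T$ and $\CatDef_\T$ preserve all pullbacks of thickenings.
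\end{Prop}
\begin{proof}
It suffices to treat $\CatDef^n_\T$. Let $R=S_1\times_{S_3}S_2$, with maps $g_\nu\colon R\to S_\nu$ and $f_\nu\colon S_\nu\to k$, and $h_\nu\colon S_\nu\to S_3$ for $\nu=1,2$. Base change takes an $\R_n$-module to a compatible triple of modules over the $\Mod_{S_\nu}(\V_n)$. Its right adjoint takes a triple $(\C_\nu)$ to $\C=\C_1\times_{\C_3}\C_2$.

Suppose that the $\C_\nu$ are compatible deformations of $\T$. The functor $p\colon\C\to\F_n\T$ given by $pX=f_\nu^*X_\nu$ induces $\bar p\colon\overline\C\to\F_n\T$. We show that $\bar p$ is an equivalence. This suffices by Lemma \ref{nilpotence}(3), because the counit of the adjunction reduces to $\bar p$, and the unit at a deformation over $R$ reduces to a section of $\bar p$.

\emph{Full faithfulness.} By Lemma \ref{nilpotence}(2), it is enough to show that
\begin{equation}\label{ff}
\Hom_\C(X,A\otimes Y)=\Hom_{\overline\C}(f^*X,f^*Y)\longrightarrow\Hom(pX,pY)
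\end{equation}
is an equivalence for $X,Y\in\C$. Consider cospans $N=(N_1\to N_3\leftarrow N_2)$ of modules in $\V_n$ over the cospan of algebras $S_\nu$, and the exact functor
\[
\Theta(N)=\lim_\nu\Hom_{\C_\nu}(X_\nu,N_\nu\otimes Y_\nu).
\]
The map \eqref{ff} is obtained by applying $\Theta$ to the maps $g_\nu^*A\to f_{\nu*}k$ adjoint to the counit $f^*A\to k$. Let $N$ be the cospan of their fibres. In $\V_n$ we have $\lim_\nu A\otimes_RS_\nu=A=k$, so $\lim_\nu N_\nu=0$. Hence $\lim_\nu\gr^aN_\nu=0$ for each $a$.

Restriction of scalars preserves the weight filtration. So $N$ is a finite extension of the cospans $f_{\nu*}(M_\nu(a))$, where $M_\nu=\gr^aN_\nu$. By \eqref{projection}, the value of $\Theta$ on such a cospan is
\[
\lim_\nu\Hom(pX,M_\nu(a)\otimes pY)=\Hom\bigl(pX,(\lim_\nu M_\nu)(a)\otimes pY\bigr)=0.
\]
Thus $\Theta(N)=0$, as required.

\emph{Essential surjectivity.} The image of $\bar p$ is now a stable subcategory. By descending induction on $a$, it suffices to find, for each $W\in\T$, an object $X\in\C$ and a map $pX\to W(a)$ whose cofibre has weights $>a$.

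A \emph{lax triple} consists of objects $X_\nu\in\C_\nu$ and maps $h_\nu^*X_\nu\to X_3$ for $\nu=1,2$. We call the cofibres of these two maps its \emph{defects}. The objects of $\C$ are the lax triples with zero defects. Write $i^\nu_b$ for the functors of Proposition \ref{sod}. We have $i_b^\nu=h_{\nu*}i_b^3$ for $\nu=1,2$. By parts (1) and (2) of that proposition, the cofibre of the counit $h_\nu^*i_b^\nu V\to i_b^3V$ has weights $>b$.

Start from the lax triple $X=(i_a^\nu W)_\nu$, whose defects have weights $>a$. Suppose that both defects of $X$ have weights $\ge b$, with $b>a$. Let $i_b^3V$ be the weight $b$ component of the first defect. The composite $X_3\to i_b^3V$ comes with a nullhomotopy on $h_1^*X_1$. Its restriction to $h_2^*X_2$ is adjoint to a map $X_2\to i_b^2V$. We obtain a map of lax triples
\[
X\longrightarrow\bigl(0\to i_b^3V\leftarrow h_2^*i_b^2V\bigr),
\]
and we replace $X$ by its fibre. The first defect now has weights $>b$. The second defect has changed only by an object of weights $>b$, and $X_3$ has changed by an object of weight $b>a$. After the symmetric operation, both defects have weights $>b$. After $b=n$ both vanish, and we have the required object.
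\end{proof}

\subsection{Elementary thickenings}

\begin{Lem}\label{excision}
Let $S'\leftarrow S\to S''$ be maps of $E_2$-algebras in $\V_j$, with $j\ge1$. Suppose that $S\to S'$ is an equivalence on $\gr^a$ for $a<j$, and that $S\to S''$ is an equivalence on $\gr^0$. Then the pushout square is also a pullback.
\end{Lem}
\begin{proof}
Applying $\gr$, we may work with graded algebras truncated at $j$. Geometric realizations of algebras commute with pushouts and are computed on underlying objects. The free algebra functor preserves the two hypotheses. By the monadic resolution, we may therefore assume that the span is free on a span $V'\leftarrow V\to V''$ of graded modules that satisfies them. The pushout is then free on $V'\sqcup_VV''$.

The weight $a<j$ part of $\Free(V)$ depends only on $V_{<j}$. The weight $j$ part is naturally the sum of a functor of $V_{<j}$ and of
\[
\bigoplus_{r\ge1}\bigl(E_2(r)_+\otimes V_0^{\otimes(r-1)}\bigr)_{h\Sigma_{r-1}}\otimes V_j.
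\]
A functor of $V_{<j}$ sends two parallel sides of our square to equivalences. The displayed functor sends the square to a cartesian one, because $V_0$ is constant on the square and the functor is exact in $V_j$.
\end{proof}

A thickening $P$ is \emph{elementary of weight $j\ge1$} if it lies in $\V_j$, has $\gr^aP=0$ for $0<a<j$, and is equipped with a section $k\to P$ of $f$. The following computation by double loops is modelled on \cite[\S5.3]{DAGX}.

\begin{Lem}\label{tangent}
If $P$ is elementary of weight $j$, there are equivalences
\[
\CatDef^m_\T(P)\simeq\Omega^\infty\bigl(\HC(\T/k,\gr^jP)[2]\bigr)\qquad(m\ge j).
\]
They are compatible as $m$ varies, and send the deformation induced by the section to $0$.
\end{Lem}
\begin{proof}
By Lemma \ref{excision}, the pushout $\Sigma P=k\sqcup_Pk$ in $\V_j$ is elementary of weight $j$, with $\gr^j\Sigma P=\gr^jP[1]$. Moreover $P\simeq\Omega\Sigma P$ among thickenings with a section. Put $Q=\Sigma^2P$, with section $s$. By Proposition \ref{gluing},
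\[
\CatDef^m_\T(P)\simeq\Omega^2\CatDef^m_\T(Q),
\]
where loops are based at $\C=\Mod_Q(\V_m)\otimes_{\F_m\K}\F_m\T$. The right hand side is the space of automorphisms of the linear functor $\id_\C$ lying over the identity of $\id_{\F_m\T}$. As $f^*$ is conservative, every endomorphism lying over the identity is an automorphism.

Since $\C$ is an induced module, the endomorphisms of $\id_\C$ are those of the $\F_m\K$-linear functor $s^*\colon\F_m\T\to\C$. By adjunction they form the spectrum $\Hom(\id,s_*s^*)$, computed in $\F_m\End_k(\T)$. Reduction corresponds to the retraction $s_*s^*\to s_*f_*f^*s^*=\id$, whose fibre is $(\gr^jQ\otimes_k-)(j)$. After translation by the identity, the space in question is thus
\[
\Map\bigl(\id,(\gr^jQ\otimes_k-)(j)\bigr)=\Omega^\infty\HC(\T/k,\gr^jQ),
\]
and $\gr^jQ=\gr^jP[2]$. All these identifications commute with base change along $\V_{m+1}\to\V_m$.
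\end{proof}

For $\Lambda=k=\Sph$ and $P=\Sph\oplus\Sph(1)$, this says that the non-linear first order deformations of any presentable stable category are classified by $\THH^2$.

\begin{Ex}\label{nonperfect}
Let $\Lambda=k=\ZZ_p$ and $R=k\oplus\mathbb{Q}_p(1)$, where $(1)$ is the filtration shift. Let $\T=\Mod_k$, and let $\T'\subset\T$ consist of the modules $X$ with $X[1/p]=0$. We have $\HC(\T'/k)=\End(\mathbb{Q}_p/\ZZ_p)=k$, so both categories have the initial $E_2$-algebra as their Hochschild cochains. By Lemma \ref{tangent}, however, $\CatDef_\T(R)=K(\mathbb{Q}_p,2)$, while $\CatDef_{\T'}(R)$ is contractible. So no description in terms of $\HC(\T/\Lambda)$ alone can replace Theorem \ref{main}(1) for general $R$.
\end{Ex}

\subsection{The tower of deformations}

\begin{Thm}\label{tower}
For every thickening $R$, every $k$-linear category $\T$ and every $n\ge1$, there is a fibre sequence
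\[
\CatDef^n_\T(R)\to\CatDef^{n-1}_\T(R)\to\Omega^\infty\bigl(\HC(\T/k,\gr^nR)[3]\bigr).
\]
Thus a deformation of order $n-1$ extends to order $n$ if and only if a class in $\HH^3(\T/k,\gr^nR)$ vanishes, and its extensions then form a torsor under $\Omega^\infty(\HC(\T/k,\gr^nR)[2])$. If $R$ lies in $\V_n$, then $\CatDef_\T(R)\simeq\CatDef^n_\T(R)$.
\end{Thm}
\begin{proof}
For $j\ge1$, let $P_j$ be the pushout of $L_{j-1}R\leftarrow L_jR\to k$ in $\V_j$. By Lemma \ref{excision}, $L_jR=L_{j-1}R\times_{P_j}k$. So $P_j$ is elementary of weight $j$, with $\gr^jP_j=\gr^jR[1]$. Proposition \ref{gluing} and Lemma \ref{tangent} give compatible fibre sequences
\[
\CatDef^m_\T(L_jR)\to\CatDef^m_\T(L_{j-1}R)\to\Omega^\infty\bigl(\HC(\T/k,\gr^jR)[3]\bigr)\qquad(m\ge j).
\]
By induction on $j$, starting from $L_0R=k$, the tower $\CatDef^m_\T(L_jR)$ is constant for $m\ge j$. In particular
\[
\CatDef^n_\T(L_{n-1}R)\simeq\CatDef^{n-1}_\T(L_{n-1}R)=\CatDef^{n-1}_\T(R).
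\]
The case $m=j=n$ is now the required sequence, and the other claims follow from it.
\end{proof}

\section{Artinian bases}

In this section $k$ is a field, regarded as a commutative $\Lambda$-algebra.

\subsection{The dual numbers}
Let $B$ be an augmented $E_2$-algebra over $k$. Its Koszul dual $\mathfrak{D}^2(B)$ represents the functor sending an $E_2$-algebra $B'$ over $k$ to the space of maps $B'\otimes_kB\to k$ that extend the augmentation of $B$. Lurie shows that the Koszul dual of the free $E_2$-algebra on $k[-m-2]$ is the trivial square zero extension $k\oplus k[m]$. For $m\ge0$ this free algebra is $2$-coconnective and locally finite, and so it agrees with its double dual \cite[\S\S4.4, 4.5]{DAGX}.

\begin{Lem}\label{free}
For $m\ge0$, the algebra $\HC(k/(k\oplus k[m]))$ is the free $E_2$-algebra over $k$ on $k[-m-2]$.
\end{Lem}
\begin{proof}
Work over $\Lambda=k$. By (M1) and (M3), a map $B'\to\HC(k/B)$ is an action of $\Mod_{B'}$ on $\K$ that commutes with the action of $\Mod_B$. For commutative $B$, this is a map $B'\otimes_kB\to\HC(k/k)=k$ extending the augmentation. So $\HC(k/B)=\mathfrak{D}^2(B)$.
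\end{proof}

\begin{Cor}\label{dualnumbers}
Let $\T_0$ be a small pretriangulated dg category over $k$ and let $\T=\Ind(\T_0)$. Then
\[
\CatDef^1_\T(\ke)\simeq\Omega^\infty(\HC(\T/k)[2]),
\]
so that its $\pi_i$ is $\HH^{2-i}(\T_0)$. Let $\C$ be the deformation with class $\mu\in\HH^2(\T_0)$. The subcategory $\langle i_0\T_0,i_1\T_0\rangle$ of $\C$ is the gluing of two copies of $\T_0$ along the cone $\phi$ of $\mu\colon\id[-1]\to\id[1]$. This is the category that \eqref{LLbij} assigns to $\mu$.
\end{Cor}
\begin{proof}
Take $\Lambda=k$. We have $\gr^aH=k[a]$, so there is a fibre sequence $L_1H\to\one\xrightarrow{\beta}\one[2](1)$ in $\B^b$. The $H^0$-module underlying $L_1H$ is $\tau_{\le1}H^0$, on which $\pi_1H^0$ acts nontrivially. So $\beta$ is nonzero in $\pi_{-2}\HC(k/\ke)$. By Lemma \ref{free} this group is one-dimensional, and $\beta$ is a free generator. By Theorems \ref{main} and \ref{tower}, taking the image $\mu$ of $\beta$ is the asserted equivalence.

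By construction, $L_1H$ acts on $\F_1\T$ as $f^*f_*$, and its underlying endofunctor of $\T$ is $\fib(\mu\colon\id\to\id[2])$. Hence, naturally in $X$ and $Y$,
\[
\Hom(i_0X,i_1Y)=\Hom(f^*f_*X,Y(1))=\Hom(\fib(\mu_X),Y)\simeq\Hom(X,\phi Y[-1]).
\]
A pretriangulated category with a two-term semiorthogonal decomposition is determined by the components and this bimodule \cite[\S4]{KuL}. The bimodule we found is that of the gluing along $\phi$ used in \cite[\S3.3]{LL}.
\end{proof}

\subsection{A formal moduli problem}
Suppose that $\Lambda$ is connective. An $E_2$-algebra $B$ with a map to $k$ is \emph{Artinian} if it is obtained from $k$ by finitely many pullbacks along the maps $k\to k\oplus k[m]$ with $m\ge1$. It need not be a $k$-algebra. A functor from Artinian algebras to spaces is a \emph{formal moduli problem} if it sends $k$ to a point and preserves these pullbacks \cite[\S1.1]{DAGX}.

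\begin{Cor}\label{fmp}
The functor $B\mapsto\Map^{E_2}_{k/}(\HC(k/B),\HC(\T/\Lambda))$ is a formal moduli problem. Every Artinian $B$ is of the form $R^0$ for a perfect convergent thickening $R$ lying in some $\V_n$. For any such $R$, the value at $B$ is $\CatDef^n_\T(R)$.
\end{Cor}
\begin{proof}
The last claim follows from Theorems \ref{main} and \ref{tower}. For the others, let $S$ be a bounded, perfect and convergent thickening, and let $\eta\colon S^0\to k\oplus k[m]$ be a map over $k$, with $m\ge1$. We first lift $\eta$ to a filtered map.

Let $U$ be the enveloping algebra of the $E_2$-algebra $S$. Its underlying object is a relative tensor product of two copies of $S$ over $S\otimes_\Lambda S^{\mathrm{op}}$. The cotangent complex of $S$ sits in a cofibre sequence of $U$-modules $U\to S\to\mathbb{L}_S[2]$; see \cite{Fra} and \cite[Theorem 7.3.5.1]{HA}. By Lemma \ref{convergent}(1), $W=k\otimes_U\mathbb{L}_S[2]$ is convergent. The maps $S\to k\oplus k[m](j)$ over $k$ form the space $\Map(W,k[m+2](j))$, and the maps $S^0\to k\oplus k[m]$ over $k$ form $\Map(W^0,k[m+2])$. By Lemma \ref{convergent}(2), $\eta$ lifts to $S\to k\oplus k[m](j)$ for some $j\ge1$.

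The pullback $R=S\times_{k\oplus k[m](j)}k$ is an extension of $S$ by $k[m-1](j)$. So it is again bounded, perfect and convergent, and $R^0=S^0\times_{k\oplus k[m]}k$. By induction, every Artinian algebra admits a filtration of this kind. Moreover, each of the pullback squares in the definition lifts to a pullback of such thickenings. We conclude by Proposition \ref{gluing} and the naturality in Theorem \ref{main}.
\end{proof}

\section{Deformations over Witt vectors of length two}

Let $k$ be a perfect field of characteristic $p$, and let $\Lambda=\Sph$. For ordinary algebras, the relation between lifting modulo $p^2$ and non-linear cohomology is studied in \cite{BP}. For dg algebras, Kaledin \cite{Kal} describes lifts to $W_2(k)$ by splittings of a square zero extension, and Mathew \cite{MatKal} studies the effect of a lift on the action of $\sigma$ on topological Hochschild homology.

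By B\"okstedt periodicity, $\THH_*(k)=k[\sigma]$ with $|\sigma|=2$ \cite{HM}. The $E_2$-modules over $k$ are the modules over $\THH(k)$ \cite{Fra}. So every $E_2$-ring $Z$ under $k$ carries an operator $\sigma\colon Z[2]\to Z$. The \emph{centralizer} $\Cen(Z)$ of $k\to Z$ is the $E_2$-ring characterized by
\begin{equation}\label{centralizer}
\Map^{E_2}(B,\Cen(Z))=\Map^{E_2}_{k/}(k\otimes B,Z).
\end{equation}
Its underlying spectrum is that of maps of $E_2$-modules from $k$ to $Z$ \cite[Theorem 5.3.1.30]{HA}. As $k=\THH(k)/\sigma$, we get a natural cofibre sequence
\begin{equation}\label{sigmaseq}
\Cen(Z)[2]\to Z[2]\xrightarrow{\ \sigma\ }Z\xrightarrow{\ \partial\ }\Cen(Z)[3].
\end{equation}
For $Z=\HC(\T/\Sph)$, the right hand side of \eqref{centralizer} is the space of actions of $\Mod_B$ on the $k$-linear category $\T$. Hence $\Cen(Z)=\HC(\T/k)$.

\begin{Thm}\label{witt}
For every $k$-linear category $\T$, the space $\CatDef^1_\T(W_2(k))\simeq\CatDef_\T(W_2(k))$ is the fibre over $1$ of
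\[
\sigma\colon\Omega^\infty(\HC(\T/\Sph)[2])\longrightarrow\Omega^\infty\HC(\T/\Sph).
\]
In particular, $\T$ has a categorical deformation over $W_2(k)$ if and only if $\sigma\beta=1$ for some $\beta\in\THH^2(\T)$.
\end{Thm}
\begin{proof}
Let $R=W_2(k)$, and let $P=k\otimes_Rk$ be formed in $\V_1$, with its two maps of $E_\infty$-algebras $s,s'\colon k\to P$. The fibre of $R\to k$ is $k(1)$, and $k(1)\otimes_Rk=k(1)$ in $\V_1$. So $R=k\times_Pk$.

Regard $P$ as a $k$-algebra through $s$. The augmented $k$-algebra $P^0$ has homotopy groups $k$ in degrees $0$ and $1$, and no others, so it is $k\oplus k[1]$. By Theorem \ref{main}(3) and Lemma \ref{free}, we have $\DD(P)=k\otimes\Free_{E_2}(\Sph[-3])$ as an $E_2$-algebra over $k$. By \eqref{centralizer},
\[
\Map^{E_2}_{k/}(\DD(P),Z)=\Omega^\infty(\Cen(Z)[3])
\]
for every $E_2$-ring $Z$ under $k$. Consider the maps $\DD(s),\DD(s')\colon\DD(P)\to\DD(k)=k$. The first is a map of $k$-algebras, so it is the standard augmentation and corresponds to $0$. By \eqref{sigmaseq} for $Z=k$, the second corresponds to $\partial\lambda$ for some $\lambda\in k$.

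Let $Y_\lambda(Z)$ be the fibre of $\sigma\colon\Omega^\infty(Z[2])\to\Omega^\infty Z$ over $\lambda$. By \eqref{sigmaseq}, it is the space of paths from $0$ to $\partial\lambda$. The commutative square formed by $\DD(P)$, $k$, $k$ and $\DD(R)$ therefore gives a map
\[
c_Z\colon\Map^{E_2}_{k/}(\DD(R),Z)\longrightarrow Y_\lambda(Z),
\]
natural in $Z$. By the Yoneda lemma, it is evaluation on a class $\beta\in\pi_{-2}\DD(R)$ together with a path $\sigma\beta\simeq\lambda$. By Theorem \ref{main}(2) and Proposition \ref{gluing}, $c_Z$ is an equivalence whenever $Z=\HC(\T/\Sph)$. It remains to show that $\lambda\ne0$, since multiplication by $\lambda^{-1}\in\THH_0(k)$ then identifies $Y_\lambda(Z)$ with $Y_1(Z)$.

We first check that $\sigma$ is injective on $\pi_{-2}\DD(R)$. The forgetful map $\DD(R)=\HC(k/W_2(k))\to\HC(k/\Sph)$ is a map of $E_2$-rings under $k$. On $\pi_{-2}$ it is dual to
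\[
\THH_2(k)\to\HH_2(k/\ZZ)\to\HH_2(k/W_2(k)).
\]
The first map is bijective \cite[\S IV.4]{NS}. The second is the map on $\pi_1$ of cotangent complexes, that is, the bijection $k\otimes_{\mathbb{F}_p}(p)/(p^2)\to pW_2(k)$. Finally, $\sigma$ is injective on $\pi_{-2}\HC(k/\Sph)$ by \eqref{sigmaseq}, because $\HH^2(k/k)=0$.

Suppose now that $\lambda=0$. Then $\beta=0$. Let $Z=\HC(\T/\Sph)$ for any $\T$. Since $c_Z$ is surjective on components, the map
\[
\pi_0Y_0(Z)=\HH^2(\T/k)\longrightarrow\THH^2(\T)
\]
vanishes. Take $\T=\Mod_{k[x]/(x^2)}$. Then $\pi_1Z=0$, because $k[x]/(x^2)$ is discrete, so this map is injective by \eqref{sigmaseq}. But its source is nonzero, as the deformation $x^2=\varepsilon$ shows. This contradiction proves that $\lambda\neq0$.
\end{proof}

\appendix
\section{Ordinary deformations over a discrete valuation ring}

Let $O$ be a discrete valuation ring over $\Lambda$, with uniformizer $\varpi$ and residue field $k$. An \emph{ordinary formal deformation} of $\T$ is an $O$-linear category $\C$ with $\C[1/\varpi]=0$, together with a $k$-linear equivalence $\K\otimes_{\Mod_O}\C\simeq\T$. The algebra $H^0=k\otimes_Ok$ has homotopy groups $k$ in degrees $0$ and $1$. So there is a fibre sequence of bimodules $H^0\to k\to k[2]$, which defines a class $\beta\in\pi_{-2}\HC(k/O)$. By Theorem \ref{main}, a categorical deformation over $O$ sends $\beta$ to a transformation $\id_\T\to\id_\T[2]$. We write $X[\beta^{-1}]=\colim(X\to X[2]\to\cdots)$. For $O=k[[t]]$, the following should be compared with \cite{DAGX,BKP}.

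\begin{Prop}
The space of ordinary formal deformations of $\T$ is equivalent to the union of those components of
\[
\CatDef_\T(O)\simeq\Map^{E_2}_{k/}(\HC(k/O),\HC(\T/\Lambda))
\]
on which $X[\beta^{-1}]=0$ for all $X\in\T$. It is the whole space if $\T$ is generated under colimits by objects $X$ with $\Ext^m(X,X)=0$ for large $m$.
\end{Prop}
\begin{proof}
Let $\C$ be $O$-linear with $\C[1/\varpi]=0$. Every object satisfies $X=\colim_r(X/\varpi^r)[-1]$, so the objects $k\otimes_OX$ generate $\C$ under colimits. The $O$-module $k$ is perfect with dual $k[-1]$, so
\[
\Hom(k\otimes_OX,Y)=\Hom(X,k\otimes_OY)[-1]=\Hom(f^*X,f^*Y)[-1].
\]
Hence a map of such categories whose reduction is an equivalence is fully faithful. Its image contains the generators, so it is an equivalence. These categories are closed under colimits of $O$-linear categories, and they include all $\K\otimes\X$. The proof of Proposition \ref{morita} thus applies to them. It identifies the ordinary formal deformations with the algebra maps $\Mod_{H^0}\to\End_\Lambda(\T)$ in $\PrL_\Lambda$ under $\K$, where $\Mod_{H^0}$ carries the tensor product of bimodules.

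Put $D=\HC(k/O)$. The counit $\psi\colon\Mod_D\to\Mod_{H^0}$ of (M1) is monoidal and fully faithful on compact objects. It sends $e=\fib(\beta\colon D\to D[2])$ to the compact generator $H^0$. So $\Hom(e,N)\to\Hom(H^0,\psi N)$ is an equivalence for compact $N$, and hence for all $N$. It follows that $\psi$ is the localization whose kernel consists of the modules on which $\beta$ is invertible. This kernel is generated by $D[\beta^{-1}]$. Algebra maps out of $\Mod_{H^0}$ are therefore the algebra maps out of $\Mod_D$ that kill $D[\beta^{-1}]$. Together with (M1), this proves the first claim.

For the second, $\beta$ acts nilpotently on the given generators, and $X\mapsto X[\beta^{-1}]$ preserves colimits.
\end{proof}

\end{document}
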